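\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbf{E}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\be{\beta}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\ga{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{On a simple construction of the interrupted Markov processes
generated by fully mixed Caputo derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov's theorem states that jump operators of order at most one, interrupted at a boundary,
generate Feller processes with an invariant core of $C^1$ functions, and gives conditions for the boundary
to be regular. We give a simpler proof, based on the fact that interruption does not increase distances.
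One geometric series yields both the semigroup and its core, simultaneously on the line, the half-lines
and the interval. Two clauses of the original statement are false without additional assumptions.
We give counterexamples and prove these clauses in corrected form.
\end{abstract}

\section{Introduction}

The extensions of the Caputo derivative studied here were introduced by Kolokoltsov \cite{Ko15}.
For their applications to fractional equations see \cite{HK} and \cite{HKT},
and for the general theory of Feller processes see \cite{EK} and \cite{Ko11}.
The basic result on these operators is Theorem 4.1 of \cite{Ko15}. Its proof there, modelled on Theorem 5.1.1
of \cite{Ko11}, removes the small jumps, differentiates the evolution equation, shows that the approximating
semigroups form a Cauchy family, identifies the generator of the limit, and deduces the core property from the
invariance of $C^1$. The two-sided case and the drift are left to the reader. We know of no other proof.

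Our purpose is to obtain this theorem more directly. The semigroup and its core come from one
Lipschitz estimate for a bounded operator, inserted into a geometric series. This requires no differentiated
equation, no limit of semigroups and no invariant domain, and it covers all cases at once.
The one-sided boundary criterion follows, under a weaker assumption, by applying the generator to an
indicator function. The invariance of $C^1$, on which nothing else now depends, is proved last.

Two corrections to the statement are unavoidable. First, for kernels singular at the origin the core
$C^1$ need not be invariant, unless the tightness assumed for the kernel is also assumed, locally,
for its derivative. Second, an outward drift makes a boundary point regular, but the mean exit
time from the whole interval can still be infinite. All other assertions are proved under the original assumptions.

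The ingredients have known sources. The truncation, the differentiated equation \eqref{eqder}
and the use of Lyapunov functions, in particular of a power in part (v), are taken from \cite{Ko15}.
Checking the range condition through a seminorm bound on approximate resolvents is Liggett's method \cite{Li}.
The coupling is the usual basic coupling of jump processes, see \cite{Chen}.
Lipschitz conditions of $L^1$ type for jumps were used by Graham \cite{Gr}. The closest construction is
Theorem 1.3 of \cite{KoLip}, which obtains Feller semigroups for kernels that are Lipschitz in the metric $W_1$
by Euler approximations, without identifying a core. Non-expanding returns to the domain appear in the theory of
nonlocal Neumann problems \cite{BCGJ}. The first-contact argument for a modulus of continuity in
Section \ref{secinv} is a familiar device, see e.g. \cite{KNV}.

Section \ref{secprel} fixes the notation and derives the Lipschitz estimate.
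Section \ref{secmain} contains the theorem and its proof. The two counterexamples are given in the Appendix.

Throughout, $\1_U$ is the indicator of $U$, $\|f\|$ is the sup-norm of $f$ and $[f]$ is its least Lipschitz constant.

\section{Preliminaries: interrupted jumps and their coupling}
\label{secprel}

Fix real numbers $a<b$. Let $\ga\in C^1(\R)$, and let $\nu(x,y)\ge 0$ and $\pa_x\nu(x,y)$ be continuous
on $\R\times(\R\setminus\{0\})$. The assumptions of \cite{Ko15} are that, for some constants $M,L$ and all $x$,
\begin{equation}
\label{eqH}
\begin{gathered}
\int |y|\,\nu(x,y)\,dy\le M,\qquad \int |y|\,|\pa_x\nu(x,y)|\,dy\le L,\qquad |\ga'(x)|\le L,\\
\ep(h):=\sup_x\int_{|y|\le h}|y|\,\nu(x,y)\,dy\to 0\quad\text{as } h\to 0.
\end{gathered}
\end{equation}
A jump of size $y$ from $x$, interrupted at $a$ on the way down and at $b$ on the way up, ends at the point
\[
\Phi(x,y)=(x\wedge a)\vee\big((x+y)\wedge(x\vee b)\big).
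\]
Maxima and minima preserve Lipschitz bounds, so
\begin{equation}
\label{eqPhi}
\Phi(x,0)=x,\qquad |\Phi(x_1,y_1)-\Phi(x_2,y_2)|\le |x_1-x_2|+|y_1-y_2|.
\end{equation}
The two-sided operator of Caputo type is
\begin{equation}
\label{eqA}
A_{[a,b]\star}f=\ga f'+Jf,\qquad Jf(x)=\int\big(f(\Phi(x,y))-f(x)\big)\,\nu(x,y)\,dy.
\end{equation}
The one-sided operators $A_{a+\star}$ and $A_{b-\star}$ are obtained by setting $\ga=0$ and replacing $\nu$ by
$\nu\1_{y<0}$ and $\nu\1_{y>0}$ respectively, which preserves \eqref{eqH}. We therefore consider a single operator
$Af=\ga f'+Jf$ on a state space $I$, where
\[
I=\R,\qquad\text{or}\qquad \ga=0\ \text{ and } I \text{ is one of } [a,b],\ [a,\infty),\ (-\infty,b].
\]
In each case $\Phi(I\times\R)\subset I$, and the assumptions are needed only for $x\in I$.

Let $C_\infty(I)$ be the space of continuous functions on $I$ vanishing at infinity (all of $C[a,b]$ if $I=[a,b]$).
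Let $\Lip(I)$ and $C^1_\infty(I)$ be its subspaces defined by $[f]<\infty$ and by $f'\in C_\infty(I)$. Put
\[
\mathcal D=\{f\in C^1_\infty(I):\ \ga f'\in C_\infty(I)\},
\]
which is just $C^1_\infty(I)$ if $\ga$ is bounded. Every $v\in\Lip(I)$ is a uniform limit of functions
$w\in C^1_\infty(I)$ with $[w]\le[v]$: extend $v$ by constants beyond the finite ends of $I$ and mollify.

We use the following textbook facts, see Chapters 1 and 4 of \cite{EK}.

(a) \emph{Hille--Yosida theorem.} Let $A$ be densely defined in $C_\infty(I)$, let $Af(x)\le0$ whenever $f$
has a nonnegative global maximum at $x$, and let $\la-A$ have dense range for some $\la>0$. Then the closure of $A$
generates a strongly continuous semigroup $T_t$ of positive contractions.

(b) If the transition kernels of $T_t$ have mass one, then $T_t$ defines a Feller process $X_x(t)$, $X_x(0)=x$.
It has c\`adl\`ag paths, satisfies Dynkin's formula and is quasi-left-continuous.

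(c) \emph{Trotter--Kato theorem.} If generators of strongly continuous contraction semigroups converge to the
generator of $T_t$ on a core of the latter, then these semigroups converge strongly to $T_t$.

For $h\in(0,1]$ let $J_h$ be the operator $J$ with the kernel $\nu_h=\nu\1_{|y|>h}$, and put $N=2M/h$.
Then $J_h$ is a bounded operator in $C_\infty(I)$. This is clear for the part $h<|y|<r$ of the integral,
and the remaining part has norm at most $2M/r$. Since $|\Phi(x,y)-x|\le|y|$,
\begin{equation}
\label{eqerr}
\|(J-J_h)f\|\le\ep(h)[f].
\end{equation}
In particular $J$ maps $\Lip(I)$ into $C_\infty(I)$.

Given $x_1,x_2\in I$, write $\nu_i=\nu_h(x_i,\cdot)$ and define a measure $\pi$ of total mass $N$ on pairs of jumps
$(y_1,y_2)$ as follows. The pairs $(y,y)$, $(y,0)$ and $(0,y)$ have the densities
\[
\nu_1\wedge\nu_2,\qquad(\nu_1-\nu_2)_+,\qquad(\nu_2-\nu_1)_+
\]
respectively, and the remaining mass is placed at $(0,0)$. Apart from an atom at zero, the $i$th marginal
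of $\pi$ is $\nu_i(y)\,dy$. By \eqref{eqH},
\begin{equation}
\label{eqcoup}
\int|y_1-y_2|\,d\pi=\int|y|\,|\nu_1(y)-\nu_2(y)|\,dy\le L|x_1-x_2|.
\end{equation}
The operator $P=N+J_h$ satisfies $Pf(x_i)=\int f(\Phi(x_i,y_i))\,d\pi$ for $i=1,2$.
Hence \eqref{eqPhi} and \eqref{eqcoup} give our main estimate:
\begin{equation}
\label{eqkey}
\|Pf\|\le N\|f\|,\qquad [Pf]\le(N+L)[f].
\end{equation}

\section{Generation, cores and regularity of the boundary}
\label{secmain}

Let $\tau_U(x)$ be the first exit time of $X_x$ from an open interval $U$. As in \cite{Ko15}, an endpoint of $U$
is \emph{regular} if $\tau_U(x)\to0$ in probability when $x\in U$ tends to it, and \emph{regular in expectation}
if $\E\tau_U(x)\to0$. For the invariance of $C^1$, and only for this, we use the condition
\begin{equation}
\label{eqT}
\lim_{\de\to0}\int_{|y|\le\de}|y|\,|\pa_x\nu(x,y)|\,dy=0\quad\text{locally uniformly in } x.
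\end{equation}
It is automatic if $\pa_x\nu$ is continuous also at $y=0$, or if $\nu$ does not depend on $x$.
It also holds for the fractional kernels of part (v) below.

\begin{theorem}
\label{thmain}
Assume \eqref{eqH}.

(i) The operators $A_{a+\star}$ and $A_{b-\star}$ generate Feller semigroups and Feller processes on $I=[a,\infty)$
and $I=(-\infty,b]$ respectively. The space $C^1_\infty(I)$ is a core and $\Lip(I)$ is an invariant core.
Under \eqref{eqT} the core $C^1_\infty(I)$ is invariant too.

(ii) The operator $A_{[a,b]\star}$ generates a Feller semigroup and a Feller process on $\R$, with the core $\mathcal D$.
If $\ga=0$, it does so also on $[a,b]$, with the core $C^1[a,b]$ and the invariant core $\Lip[a,b]$.
Under \eqref{eqT} the core $C^1[a,b]$ is invariant too.

(iii) If $\int_{-\infty}^0\nu(a,y)\,dy=\infty$, then the endpoint $a$ of $(a,\infty)$ is regular in expectation
for $A_{a+\star}$. This is so, in particular, if
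\[
\int_{-\infty}^0\min(|y|,\de)\,\nu(a,y)\,dy>C\de^r
\]
for some $C>0$, $r\in(0,1)$ and all small $\de>0$. The symmetric statement holds for $b$ and $A_{b-\star}$.

(iv) Let $\ga(a)<0$. Then, for $A_{[a,b]\star}$, the point $a$ is regular for $(a,b)$ and regular in expectation for
all sufficiently short intervals $(a,b_1)$. It is regular in expectation for $(a,b)$ if
$\sup_x\E\tau_{(a,b)}(x)<\infty$. The symmetric statement holds for $b$ if $\ga(b)>0$.

(v) Consider on $[a,b]$ the mixture of classical Caputo derivatives
\[
A_{[a,b]\star}=-\sum_{j=1}^k\om_jD^{\be_j}_{a+\star}-\sum_{j=1}^k\ga_jD^{\be_j}_{b-\star},
\]
where $\om_j,\ga_j\ge0$ and $\be_j\in(0,1)$ are constants or functions from $C^1[a,b]$. If for some $j_0$ one has
$\be_{j_0}=\max_j\be_j$ and $\om_{j_0},\ga_{j_0}>0$ on $[a,b]$, then both endpoints of $(a,b)$ are regular in expectation.
\end{theorem}

\begin{remark}
The statement in \cite{Ko15} contains neither \eqref{eqT} nor the bound on the mean exit time in (iv).
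The Appendix shows that neither can be omitted.
\end{remark}

\subsection{The semigroup and its core}
\label{secgen}

We prove (i) and (ii), except for the invariance of $C^1$. On the dense domain $\mathcal D$ the operator $A$
clearly satisfies the maximum principle in (a), so only the range condition has to be checked.

Put $\la=2L+1$ and $\mu=\la+N$. Let $\phi_t$ be the flow of $\dot x=\ga(x)$, and let
\[
Rf=\int_0^\infty e^{-\mu t}f\circ\phi_t\,dt
\]
be its resolvent (simply $f/\mu$ if $\ga=0$). Since $|\phi_t'|\le e^{Lt}$, the operator $R$ preserves
$C_\infty(I)$ and $C_\infty^1(I)$, and
\[
\|Rf\|\le\frac{\|f\|}{\mu},\qquad [Rf]\le\frac{[f]}{N+L+1}.
\]
For $w\in C^1_\infty(I)$ the identity $\ga\phi_t'=\ga\circ\phi_t$ gives $\ga\,(Rw)'=\mu Rw-w$.
Thus $Rw\in\mathcal D$ and
\begin{equation}
\label{eqres}
(\la-A)Rw=(1-PR)w-(J-J_h)Rw.
\end{equation}

Let $g\in\Lip(I)$. By \eqref{eqkey}, the operator $PR$ contracts $\|\cdot\|$ by the factor $N/\mu$ and $[\,\cdot\,]$
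by the factor $(N+L)/(N+L+1)$. Therefore
\[
v=\sum_{n\ge0}(PR)^ng\qquad\text{satisfies}\qquad(1-PR)v=g,\quad[v]\le(N+L+1)[g].
\]
Choose $w\in C^1_\infty(I)$ with $\|w-v\|\le h$ and $[w]\le[v]$. Then $[Rw]\le[g]$, and \eqref{eqres} and \eqref{eqerr} yield
\[
\|(\la-A)Rw-g\|\le2h+\ep(h)[g].
\]
The right-hand side tends to zero with $h$, and $\Lip(I)$ is dense. By (a), the closure of $(A,\mathcal D)$ generates a
semigroup $T_t$, and $\mathcal D$ is a core by definition.

To see that no mass is lost, take $\chi\in C^1_c(\R)$ equal to $1$ near zero and put $\chi_n(x)=\chi(x/n)$.
Since $\|J\chi_n\|\le M[\chi]/n$ and $\ga$ grows at most linearly, $A\chi_n\to0$ boundedly and pointwise.
The identity $T_t\chi_n-\chi_n=\int_0^tT_sA\chi_n\,ds$ then gives $T_t1=1$, and (b) supplies the process.

Now let $\ga=0$. By \eqref{eqkey}, the operator $e^{tJ_h}=e^{-Nt}e^{tP}$ is a contraction and multiplies Lipschitz
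constants by at most $e^{Lt}$. So \eqref{eqerr} and (c) give
\begin{equation}
\label{eqconv}
T_tf=\lim_{h\to0}e^{tJ_h}f,\qquad[e^{tJ_h}f]\le e^{Lt}[f],\qquad[T_tf]\le e^{Lt}[f].
\end{equation}
By \eqref{eqerr}, $Jw_n\to Jv$ uniformly whenever $w_n\to v$ uniformly with $[w_n]$ bounded. Hence $\Lip(I)$ lies in the
domain of the generator, and it is an invariant core.

For $A_{a+\star}$, restriction to an interval $[a,b]$, with any $b>a$, commutes with $J_h$ and hence with $T_t$.
In particular, $T_tf(x)$ depends only on the values of $f$ on $[a,x]$, so that $X_x(t)\le x$ for all $t$ almost surely.

\subsection{The boundary points}

We prove (iii)--(v), by symmetry only at $a$. We use the Lyapunov criterion in the following form,
where $AV$ is understood pointwise through \eqref{eqA}.

\begin{prop}
\label{proplyap}
Let $U\subset I$ be a bounded open interval, and let $V\ge0$ be a bounded Borel function on $I$ which is $C^1$ on $U$.
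If $(\la-A)V\ge c$ on $U$ for some $\la\ge0$ and $c>0$, then
\[
\E\int_0^{\tau_U(x)}e^{-\la t}\,dt\le V(x)/c,\qquad x\in U.
\]
\end{prop}

\begin{proof}
Take open intervals $U_n\uparrow U$ containing $x$, and $\chi_n\in C^1_c(U)$ with $\1_{U_n}\le\chi_n\le1$.
The function $\chi_nV\in\mathcal D$ equals $V$ on $U_n$ and lies between $0$ and $V$ everywhere.
Hence $(\la-A)(\chi_nV)\ge c$ on $U_n$, and Dynkin's formula gives the claim for $\tau_{U_n}$.
By quasi-left-continuity, $\tau_{U_n}\uparrow\tau_U$ almost surely.
\end{proof}

(iii) Take $U=(a,a+\de)$ and $V=\1_U$. For $x\in U$, \eqref{eqH} gives
$\int_{|y|\ge\de}|\nu(x,y)-\nu(a,y)|\,dy\le L$, so
\[
-AV(x)\ge\int_{-\infty}^{-\de}\nu(x,y)\,dy\ge\int_{-\infty}^{-\de}\nu(a,y)\,dy-L=:c_\de,
\]
and $c_\de\to\infty$ as $\de\to0$. Since $X_x(t)\le x$, we get $\E\tau_{(a,\infty)}(x)=\E\tau_U(x)\le1/c_\de$
for small $\de$ and $x\in U$, as required. The power condition implies
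$\int_{-\infty}^0\nu(a,y)\,dy\ge C\de^{r-1}$ for all small $\de$, so it is indeed a special case.

(iv) Take $V(x)=\de(1-e^{-(x-a)_+/\de})$. As $[V]\le1$ and $0\le V\le\de$, we have $|JV|\le\ep(\sqrt\de)+M\sqrt\de$.
Fix $\de$ for which this is less than $|\ga(a)|/2$. Since $V'(a+)=1$, we have $-AV\ge c:=|\ga(a)|/4$ on $(a,b_1)$
for all $b_1$ close to $a$. Thus $\E\tau_{(a,b_1)}(x)\le(x-a)/c$.

On $[b_1,b)$ the function $AV$ is bounded and $V\ge V(b_1)>0$. So $(\la-A)V\ge c$ on all of $(a,b)$ for a large $\la$,
and $\tau=\tau_{(a,b)}(x)$ satisfies
\[
\E\big(1-e^{-\la\tau}\big)\le\la(x-a)/c.
\]
This proves regularity. Finally, the identity $\tau=\int_0^\tau e^{-\la t}(1+\la(\tau-t))\,dt$ and the Markov property give
\[
\E\tau\le\Big(1+\la\sup_z\E\tau_{(a,b)}(z)\Big)(x-a)/c.
\]

(v) This operator is $J$ on $[a,b]$ with the kernel
\[
\nu(x,y)=\sum_j\frac{p_j\1_{y<0}+q_j\1_{y>0}}{|y|^{1+\be_j}},\qquad
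p_j=\frac{\om_j}{|\Gamma(-\be_j)|},\quad q_j=\frac{\ga_j}{|\Gamma(-\be_j)|}.
\]
Jumps longer than $\ell=b-a$ enter $J$ only through their total rate in each direction. For $|y|>\ell$ we may thus replace
$|y|^{-1-\be_j}$ by $\ell^{-1-\be_j}e^{\be_j(1-|y|/\ell)}$ without changing $J$. The new kernel satisfies \eqref{eqH}
and \eqref{eqT}, so the process exists.

Take $V=s^\theta$, where $s=x-a$ and $0<\theta<\min_{j,x}\be_j$, and write $\be=\be_{j_0}$. We compute with the original kernel.
Keeping only those negative jumps of index $j_0$ that reach $a$, and ignoring the interruption at $b$, we get
\[
AV(x)\le-\frac{p_{j_0}}{\be}\,s^{\theta-\be}
+\sum_jq_j\,s^{\theta-\be_j}\int_0^\infty\frac{(1+z)^\theta-1}{z^{1+\be_j}}\,dz .
\]
The integrals tend to zero as $\theta\to0$, uniformly in $x$. Also $s^{-\be_j}\le(1\vee\ell)s^{-\be}$ and
$s^{\theta-\be}\ge1/(1\vee\ell)$. Hence $AV\le-c<0$ on $(a,b)$ for small $\theta$, and
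$\E\tau_{(a,b)}(x)\le(x-a)^\theta/c$.

\subsection{The invariance of $C^1$}
\label{secinv}

\begin{remark}
In \cite{Ko15} invariance is deduced from the assertion that $T_t$ is strongly continuous in $C^1$.
This fails already for the classical Caputo derivative on $[a,b]$. There $T_tf(x)=\E f((x-S_t)\vee a)$ with a stable
subordinator $S$, so $(T_tf)'(a)=0$ for every $t>0$, whatever $f'(a)$ is. For this reason we estimate the increments of
the derivative near an endpoint from one side only.
\end{remark}

Assume \eqref{eqT} and $\ga=0$.

\medskip
\emph{The case $I=[a,b]$.} Let $\ep_1(\de)$ be the supremum over $x\in[a,b]$ of the integral in \eqref{eqT}.
Fix $f\in C^1[a,b]$ and $t_0>0$. All bounds and moduli of continuity below are uniform in $h\in(0,1]$ and $t\le t_0$.
Extending $g\in C[a,b]$ by zero, put
\[
Kg(x)=\int\big(g(x+y)-g(x)\big)\nu_h(x,y)\,dy,\qquad Hg(x)=\int y\,g(x+y)\,\nu_h(x,y)\,dy.
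\]
For $x\in(a,b)$ one has $\pa_x\Phi=\1_{a<x+y<b}$ for almost all $y$. So, for $u\in C^1[a,b]$,
\begin{equation}
\label{eqder}
(J_hu)'=Ku'+F,\qquad F(x)=\int\big(u(\Phi(x,y))-u(x)\big)\,\pa_x\nu_h(x,y)\,dy.
\end{equation}
The differentiation, and the continuity of $Kg$ and $F$, follow by dominated convergence on $|y|<r$,
the tails being uniformly $O(1/r)$. Thus $J_h$ is bounded in $C^1[a,b]$. Also $N+K$ is a positive operator
in $C[a,b]$ of norm at most $N$, so $e^{tK}$ is a positive contraction.

From now on $u=e^{tJ_h}f$, which is uniformly Lipschitz by \eqref{eqconv}. \emph{The functions $F$, and the functions $Hg$
with $\|g\|\le1$, are bounded and equicontinuous.} Indeed, $\|F\|\le L[u]$ and $\|Hg\|\le M$. Restricting their integrals to
$\de<|y|<1/\de$ changes them by at most $\ep_1(\de)[u]+2L\de\|f\|$ and $\ep(\de)$ respectively, once $1/\de>b-a$.
In what remains of $F$, the integrand is equicontinuous in $x$. What remains of $Hg$ is the integral of
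$g(z)(z-x)\nu(x,z-x)$ over $\{z\in[a,b]:|z-x|>h\vee\de\}$. Here the factor multiplying $g(z)$ is bounded and uniformly
continuous, and a shift of $x$ by $d$ changes the domain by a set of measure at most $2d$.

By \eqref{eqder}, $u'=g^+-g^-$, where
\[
\dot g^\pm=Kg^\pm+F_\pm,\qquad g^\pm|_{t=0}=(f')_\pm,
\]
and the subscripts denote positive and negative parts. Let $g$ be either of $g^\pm$. It is nonnegative and
uniformly bounded. We claim that there is a nondecreasing function $\rho$ with $\rho(0+)=0$ such that
\begin{equation}
\label{eqmod}
-\frac{\rho(x_2-x_1)}{b-x_1}\le g(x_2)-g(x_1)\le\frac{\rho(x_2-x_1)}{x_2-a},\qquad a\le x_1<x_2\le b.
\end{equation}

By reflection it is enough to prove the left inequality. The function $v=(b-x)g\ge0$ vanishes at $b$ and solves
\begin{equation}
\label{eqv}
\dot v=Kv+G,\qquad G=(b-x)F_\pm+Hg,
\end{equation}
with $G$ bounded and equicontinuous. Write $d=x_2-x_1\ge0$. The coupling $\pi$ rarely reverses the order of the two points:
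for every $\de>0$,
\[
\pi\{y_1-y_2>d\}\le d\sup_{x\in[a,b]}\int_{|y|>d}|\pa_x\nu(x,y)|\,dy\le\ep_1(\de)+Ld/\de.
\]
Consequently, for each $\eta>0$ there is $m>0$ such that, for all $x_1\le x_2$, $h$ and $t$,
\begin{equation}
\label{eqsmall}
|v_0(x_1)-v_0(x_2)|+|G(x_1)-G(x_2)|+\|v\|\,\pi\{y_1-y_2>d\}<\eta+md,
\end{equation}
where $v_0=v|_{t=0}$. We show that
\[
v(x_1)-v(x_2)<\psi_t(d):=e^{(L+1)t}(\eta+md).
\]
This holds at $t=0$. Suppose equality is first reached at a time $t>0$, at a pair $x_1\le x_2$.
At this time $v(z_1)-v(z_2)\le\psi_t(z_2-z_1)$ for all real $z_1\le z_2$, the extension by zero being harmless
because $v\ge0$ and $v(b)=0$. Separating the pairs of jumps that keep the order from those that reverse it,
and using \eqref{eqcoup}, we obtain
\begin{align*}
Kv(x_1)-Kv(x_2)&=\int\big(v(x_1+y_1)-v(x_2+y_2)-\psi_t(d)\big)\,d\pi\\
&\le e^{(L+1)t}mLd+\|v\|\,\pi\{y_1-y_2>d\}.
\end{align*}
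By \eqref{eqv} and \eqref{eqsmall}, $\dot v(x_1)-\dot v(x_2)<(L+1)\psi_t(d)=\dot\psi_t(d)$, which is impossible at a first
contact. Since $(b-x_1)(g(x_1)-g(x_2))\le v(x_1)-v(x_2)$, the claim follows with $\rho=\inf_\eta\psi_{t_0}$.

Fix $t$. By \eqref{eqmod} and the Arzel\`a--Ascoli theorem, $g^+$ and $g^-$ converge locally uniformly in $(a,b)$ along a
sequence $h\to0$. Each limit $\bar g$ is bounded and satisfies \eqref{eqmod}. Letting $x_1\to a$ and then $x_2\to a$ in the
left inequality gives $\limsup_{x\to a}\bar g\le\liminf_{x\to a}\bar g$. So $\bar g$ has a limit at $a$, and likewise at $b$.
By \eqref{eqconv}, $(T_tf)'$ is the difference of the two limit functions. Hence $T_tf\in C^1[a,b]$.

\medskip
\emph{The case of a half-line.} By symmetry take $A_{a+\star}$ on $[a,\infty)$. Restricting to $[a,b]$ with arbitrary $b$
shows that $T_tf$ is $C^1$ for $f\in C^1_\infty[a,\infty)$. It remains to see that $(T_tf)'$ vanishes at infinity.
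By the last bound in \eqref{eqconv} we may assume that $f$ has compact support.
As in \eqref{eqv}, the function $v=(x-a)u'$ solves $\dot v=Kv+(x-a)F-Hu'$ on $[a,b]$.
Considering $|y|\le(x-a)/2$ and $|y|>(x-a)/2$ separately, we find
\[
(x-a)\,|u(\Phi(x,y))-u(x)|\le|y|\,(2\|v\|+4\|f\|).
\]
Therefore
\[
\|v_t\|\le\|(x-a)f'\|+\int_0^t\big(2L\|v_s\|+4L\|f\|+Me^{Ls}[f]\big)\,ds.
\]
Gronwall's lemma bounds $v_t$ independently of $h$ and $b$. So $(x-a)(T_tf)'(x)$ is bounded,
which completes the proof of Theorem \ref{thmain}. \qed

\section{Appendix}

Here we show that the two added assumptions cannot be dropped. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,\infty)$.

\medskip
\emph{Without \eqref{eqT} the space $C^1$ need not be invariant.} Let $[a,b]=[-1,1]$ and $\ga=0$. Let $p$ be a smooth
probability density with support in $[1/3,2/3]$ and mean $1/2$, and put
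\[
\nu(x,y)=\chi(x)\,x^{-1}p(-y/x)\quad(x>0),\qquad\nu(x,y)=0\quad(x\le0).
\]
This kernel is smooth for $y\ne0$ and has mass at most one. It vanishes unless $|y|\le x\le2$, and $\pa_x\nu=O(x^{-2})$.
So \eqref{eqH} holds. The operator $J$ is bounded, and on $[-1,1]$ it sends $x\wedge0$ to $0$ and $x_+$ to $-x_+/2$.
If $f(x)=x$ on $[-1,1]$, then, both for $I=[-1,1]$ and for $I=[-1,\infty)$,
\[
T_tf(x)=(x\wedge0)+e^{-t/2}x_+,\qquad|x|\le1.
\]
For $t>0$ this function is not differentiable at zero.

\medskip
\emph{An outward drift alone does not give regularity in expectation for $(a,b)$.} Let $(a,b)=(0,3)$, $\ga=-\chi$ and
$\nu(x,y)=\chi(x)e^{-y^2}$. Then \eqref{eqH} and \eqref{eqT} hold, and $\ga(0)=-1$. The jump rate is bounded, so the process
follows the flow of $\ga$ between jumps, and every point of $[2,3)$ is absorbing. Starting from $x\in(0,1)$, with positive
probability the first jump occurs before time $x$ and ends in $[2,3)$. Hence $\E\tau_{(0,3)}(x)=\infty$ for all $x\in(0,1)$.

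This cannot happen if the rate of jumps out of $(a,b)$ is bounded below by a positive constant, as it is for fractional kernels.
In that case Proposition \ref{proplyap} with $V=\1_{(a,b)}$ and $\la=0$ bounds the mean exit time.

\end{document}
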